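\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{propositionalpha}[theoremalpha]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Some abelian varieties without normal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a product of nine or more pairwise non-isogenous elliptic curves is not birational to a normal hypersurface in projective space. The same holds for high powers of a K3 surface of Picard number one. These appear to be the first varieties of Kodaira dimension zero known to lack such a model. The main step bounds the degrees of a birational map onto a product in terms of its Jacobian divisor.
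\end{abstract}

\maketitle

\section*{Introduction}

This note shows that an abelian variety need not be birational to a normal hypersurface.

Let $X$ be a smooth complex projective variety of dimension $n$. By a \emph{normal model} of $X$ we mean a normal hypersurface $S\subseteq \PP^{n+1}$ birational to $X$. Nakamura and Umezu \cite{NU} conjectured that abelian surfaces never have one. Chen, Lazarsfeld and Moretti \cite{CLM1} disproved this, their simplest example being the square of the elliptic curve with $j=0$. In the sequel \cite{CLM2} they found the first surfaces with no normal model: those that dominate certain curves of higher genus, and those whose canonical bundle is sufficiently positive. Both arguments depend on the positivity of a canonical class, and the cases of K3 and abelian surfaces are left open \cite[Remark 2.4]{CLM2}. As far as we know, no variety of Kodaira dimension zero, in any dimension, has been shown to lack a normal model.

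Our main result supplies such varieties.

\begin{theoremalpha}\label{A}
Let $E_1,\dots,E_g$ be pairwise non-isogenous elliptic curves. If $g\ge 9$, then
\[ E_1\times\dots\times E_g \]
is not birational to a normal hypersurface in $\PP^{g+1}$. Nor does $Z\times E_1\times\dots\times E_g$ have a normal model, for any non-uniruled smooth projective variety $Z$ that admits no non-constant map to any $E_i$.
\end{theoremalpha}

\noindent In particular, there are abelian varieties without normal models in every dimension $\ge 9$, and they can be taken to be defined over $\QQ$. The factors need not be curves, and the examples can be simply connected:

\begin{theoremalpha}\label{B}
\textup{(i)} Let $W\subseteq\PP^N$ be a non-uniruled smooth projective variety with $q(W)=0$ and Picard number one, cut out by equations of degrees $\le b$. Then $W^k$ has no normal model when $k\ge 4b^2\deg W$. This applies for instance to every K3 surface of Picard number one.

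\textup{(ii)} A product of $64$ or more pairwise non-isogenous principally polarized abelian varieties of Picard number one, of any dimensions, has no normal model.
\end{theoremalpha}

We do not settle the question for complex K3 or abelian \emph{surfaces}, nor for simple abelian varieties. In dimension two we obtain the following weaker statements.

\begin{propositionalpha}\label{C}
\textup{(i)} Let $E$ be an elliptic curve, and let $B$ be a smooth plane curve of degree $\ge 27$ that does not cover $E$. Then $E\times B$ has no normal model.

\textup{(ii)} There is a surface over $\QQ$ that becomes an abelian surface over $\overline{\QQ}$ and has no normal model defined over $\QQ$.
\end{propositionalpha}

Here is the idea behind Theorem \ref{A}. A normal model $S$ of degree $d$ meets a general plane in a smooth plane curve $C$, and by \cite{CLM2} and \cite{SV} each projection $C\lra E_i$ has degree at least $d^2/9$. What is missing is an upper bound. Riemann--Hurwitz gives none, since the target has genus one. We use instead the divisors on $S$ that are contracted by the birational map to the product. These have total degree less than $d^2$, and we show that they control all the projections at once:
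\[ \sum_{i=1}^g \deg\,(C\lra E_i)\ \le\ d(d-g-1). \]
The difficulty is that the hyperplane class of $S$ may have very different degrees on the different factors, so that a single estimate on singularities sees only a few of them. We therefore sort the factors by degree and remove them one at a time. This gives $g$ inequalities, and a positive combination of them eliminates the unknown degrees.

The lower bounds for maps from plane curves all come from \cite{CLM2} and \cite{SV}. Inversion of adjunction along the fibres of a product is the tool of Pukhlikov's work on Fano direct products \cite{Puk}, and removing variables in order of degree is reminiscent of Roth's lemma \cite{Roth}. The count of base points in \S\ref{S3} is of the kind used by Ein and Lazarsfeld in \cite{ELK}. The new ingredient is the upper bound, Theorem \ref{main}.

Section \ref{S1} collects the facts we need about plane sections. Section \ref{S2} contains the upper bound and the proofs of Theorems \ref{A} and \ref{B}. Surfaces are treated in \S\ref{S3}.

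\section{Plane sections of normal models}\label{S1}

\subsection{The Jacobian divisor}\label{setup}
Throughout, $X$ is smooth and projective of dimension $n\ge2$, $S\subseteq\PP^{n+1}$ is a normal hypersurface of degree $d$, and
\[ \phi: S\dra X \]
is birational. Let $S^\circ$ be the open set on which $S$ is smooth and $\phi$ is defined. Its complement has codimension $\ge2$, so a general plane meets $S$ in a smooth plane curve $C\subseteq S^\circ$ of degree $d$.

If $M$ is a line bundle on $X$, or on a variety to which $X$ maps, we write $(M\cdot C)$ for the degree of its pull-back to $C$. This does not depend on the general plane. An effective divisor on $S^\circ$ has degree on $C$ equal to the degree of its closure in $\PP^{n+1}$. Since $C$ passes through two general points of $S$, a dominant map from $X$ to a variety of positive dimension is non-constant on $C$.

The letter $F$ will run over the finitely many prime divisors of $S$ contracted by $\phi$. On $S^\circ$ we have
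\[ K_S\ =\ \phi^*K_X+R,\qquad R=\sum_F a_F\,F, \]
and $a_F\ge1$ because $X$ is smooth. By adjunction,
\begin{equation}\label{degR}
\deg R\ =\ d(d-n-2)-(K_X\cdot C).
\end{equation}
If $X$ is not uniruled, then $K_X$ is pseudo-effective \cite{BDPP}, so $(K_X\cdot C)\ge0$. In that case
\begin{equation}\label{degR2}
0\ \le\ \deg R\ \le\ d(d-n-2),
\end{equation}
and in particular $d\ge4$.

Given a valuation $v$ and a non-zero space $U$ of sections of a line bundle, let $v(U)$ be the least value of $v$ on a local equation of a member of $U$. Put $v_F=\ord_F$, viewed as a valuation of $\CC(X)$.

Let $V\subseteq H^0(X,L)$ be the linear series without fixed components that defines $\phi^{-1}:X\dra\PP^{n+1}$. Its pull-back to $S^\circ$ has fixed part $\sum v_F(V)\,F$, and its moving part is the hyperplane series. Therefore
\begin{equation}\label{exact}
(L\cdot C)\ =\ d+\sum_F v_F(V)\deg F.
\end{equation}
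Now let $X\lra Y$ be a surjective morphism and $0\ne U\subseteq H^0(Y,M)$. Any member of $U$ pulls back to an effective divisor containing $\sum v_F(U)\,F$, so
\begin{equation}\label{lower}
(M\cdot C)\ \ge\ \sum_F v_F(U)\deg F.
\end{equation}

\subsection{Maps from plane curves}
We quote the following from \cite[Theorem A]{CLM2}. As noted there, the case $e=3$ follows from a theorem of Smith and Vogt \cite{SV}.

\begin{theorem}\label{plane}
A non-constant map from a smooth plane curve of degree $d\ge3$ to a smooth plane curve of degree $e\ge3$ has degree at least $d^2/e^2$.
\end{theorem}

For other targets a cruder bound will do. The argument is Ottem's \cite[Remark 2.2]{CLM2}.

\begin{lemma}\label{crude}
Let $W\subseteq\PP^N$ be a non-uniruled variety of positive dimension, cut out by equations of degrees $\le b$, and let $X\lra W$ be surjective. Then
\[ (\OO_W(1)\cdot C)\ >\ \frac{d^2}{2b^2}. \]
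\end{lemma}

\begin{proof}
Take $C$ very general. Let $f:C\lra W$ be the induced map, and suppose that the effective line bundle $N=f^*\OO_W(1)$ has degree $\le d^2/(2b^2)$. Let $t$ be the largest integer with $bt<d$. Then
\[ h^0(C,\OO_C(t))\ =\ \binom{t+2}{2}\ >\ \frac{d^2}{2b^2}\ \ge\ \deg N, \]
so $N$ embeds in $\OO_C(t)$. Hence $f$ is the restriction of a rational map $\PP^2\dra\PP^N$ given by forms of degree $t$.

Each equation of $W$ pulls back to a form of degree $<d$ that vanishes on $C$, and so pulls back to zero. Thus $f$ extends to a non-constant map $\PP^2\dra W$. Taking images of lines, we find a rational curve through all but finitely many points of $f(C)$. This is impossible, because the rational curves of $W$ lie in a countable union of proper subvarieties, none of which contains $f(C)$.
\end{proof}

\section{Birational maps to a product}\label{S2}

\subsection{Statement of the main inequality}
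Suppose now that
\[ X\ =\ Z\times W_1\times\dots\times W_k, \]
where all factors are smooth and projective, $Z$ may be a point, and each $W_i$ has Picard number one. We assume that there are no non-zero homomorphisms between the Albanese varieties of distinct factors. Then every line bundle on $X$ is an exterior product of line bundles on the factors.

Let $\Theta_i$ be an ample line bundle generating the divisors on $W_i$ modulo numerical equivalence. Fix a rational number $0<\lambda_i\le1$ such that, for every integer $t\ge1$,
\begin{equation}\label{lambda}
\Big(W_i,\ \frac{\lambda_i}{t}\,G\Big)\ \text{ is log canonical for all effective } G\equiv t\Theta_i.
\end{equation}
When $W_i$ is a curve, $\Theta_i$ has degree one and we take $\lambda_i=1$.

\begin{theorem}\label{main}
With the notation of \S\ref{setup}, every normal model of $X$ satisfies
\[ \sum_{i=1}^k\lambda_i\,(\Theta_i\cdot C)\ \le\ d+2\deg R. \]
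If all the $W_i$ are curves, then
\[ \sum_{i=1}^k\deg\,(C\lra W_i)\ \le\ d+\deg R. \]
\end{theorem}

\noindent The second inequality is sharp. For the standard map $\PP^k\dra(\PP^1)^k$ one has $d=1$, each projection has degree one, and $\deg R=k-1$.

\subsection{Removing one factor}
A \emph{divisorial valuation} on a smooth variety $Y$ will mean one of the form $v=r\cdot\ord_P$, where $r$ is a positive integer and $P$ is a prime divisor on a smooth birational model $Y'\lra Y$. Its log discrepancy is
\[ A(v)\ =\ r\,\big(1+\ord_P K_{Y'/Y}\big)\ \ge\ 1. \]
For the trivial valuation we put $A(v)=0$. In the setting of \S\ref{setup} we have $A(v_F)=a_F+1$.

If $v$ is a divisorial valuation on $Y\times W$, then its restriction $v'$ to $\CC(Y)$ is trivial or divisorial. Indeed, the residue field of $v$ has transcendence degree at most $\dim W$ over that of $v'$. So if $v'$ is non-trivial, its residue field has transcendence degree $\dim Y-1$, and Zariski's lemma \cite[Lemma 2.45]{KM} applies.

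Now let $Y$ and $W$ be smooth and projective, with line bundles $M$ and $N$, and consider a subspace
\[ 0\ \ne\ U\ \subseteq\ H^0(Y,M)\otimes H^0(W,N). \]
Its \emph{space of coefficients} is the smallest subspace $U'\subseteq H^0(Y,M)$ such that $U\subseteq U'\otimes H^0(W,N)$. If $U$ has no fixed component, then neither does $U'$: a fixed component $P$ of $U'$ would give the fixed component $P\times W$ of $U$.

\begin{lemma}\label{peel}
Let $\tau>0$ be a rational number such that $(W,\frac1\tau G)$ is log canonical for every $G\in|N|$. Let $v$ be a divisorial or trivial valuation on $Y\times W$, with restriction $v'$ to $\CC(Y)$. Then $A(v)\ge A(v')$, and
\[ v(U)\ \le\ v'(U')+\tau\,\big(A(v)-A(v')\big). \]
\end{lemma}

\begin{proof}
There is nothing to prove if $v$ is trivial. Suppose first that $v'=r\cdot\ord_P$, where $P$ is a prime divisor on a smooth projective model $Y'\lra Y$. The centre of $v$ on $Y'\times W$ then maps onto $P$, and $v(P\times W)=r$. Writing $A'$ for log discrepancies on $Y'\times W$, we have $A(v)=A'(v)+r\cdot\ord_PK_{Y'/Y}$. Hence
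\begin{equation}\label{diff}
A(v)-A(v')\ =\ A'(v)-r.
\end{equation}

Expand a section $s\in U$ in a basis of $H^0(W,N)$. The order of $s$ along $P\times W$ is the least order along $P$ of its coefficients. So we may choose $s\in U$ whose divisor on $Y'\times W$ is
\[ \nu\,(P\times W)+G,\qquad \nu=\ord_P(U'), \]
with $G$ effective and not containing $P\times W$. For a general point $y\in P$, the divisor $G$ restricts on $\{y\}\times W$ to a member of $|N|$. By hypothesis, this restriction is log canonical when taken with coefficient $1/\tau$.

Choose near $y$ a complete flag of smooth subvarieties $\{y\}\subseteq\dots\subseteq P\subseteq Y'$, and take its product with $W$. Applying inversion of adjunction \cite[Theorem 5.50]{KM} at each step, we find that
\[ \Big(Y'\times W,\ P\times W+\frac1\tau\,G\Big) \]
is log canonical near $\{y\}\times W$. The centre of $v$ meets this fibre, and therefore
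\[ 0\ \le\ v(G)\ \le\ \tau\,\big(A'(v)-r\big). \]
Since $v(U)\le r\nu+v(G)$ and $r\nu=v'(U')$, both assertions follow from \eqref{diff}.

If $v'$ is trivial, then the centre of $v$ maps onto $Y$. Let $G$ be the divisor of any non-zero $s\in U$. The same argument, at a general point $y\in Y$, shows that $(Y\times W,\frac1\tau G)$ is log canonical near $\{y\}\times W$. Thus $v(U)\le v(G)\le\tau A(v)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Write
\[ L\ =\ L_0\boxtimes L_1\boxtimes\dots\boxtimes L_k, \]
with $L_0$ on $Z$ and $L_i\equiv t_i\Theta_i$ on $W_i$. The birational map defined by $V$ is non-constant on a general copy of $W_i$, so $t_i\ge1$. Put $\tau_i=t_i/\lambda_i$, and number the factors so that
\begin{equation}\label{order}
\tau_1\ \ge\ \tau_2\ \ge\ \dots\ \ge\ \tau_k\ \ge\ 1.
\end{equation}
For $0\le j\le k$ set
\[ X_j=Z\times W_1\times\dots\times W_j,\qquad M_j=L_0\boxtimes\dots\boxtimes L_j. \]
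Define $V_j\subseteq H^0(X_j,M_j)$ by letting $V_k=V$ and taking $V_{j-1}$ to be the space of coefficients of $V_j$. None of the $V_j$ has a fixed component.

\medskip
\noindent\emph{Step 1: a single contracted divisor.}
Fix $F$, and let $v_j$ be the restriction of $v_F$ to $\CC(X_j)$. For $1\le j\le k$ define
\[
\alpha_j(F)\ =\ \begin{cases}
0 & \text{if $v_{j-1}$ is trivial and $W_j$ is a curve,}\\
A(v_j)-A(v_{j-1}) & \text{otherwise.}
\end{cases}
\]
We claim that
\begin{equation}\label{step}
v_j(V_j)\ \le\ v_{j-1}(V_{j-1})+\tau_j\,\alpha_j(F).
\end{equation}
In the second case this is Lemma \ref{peel}, whose hypothesis is \eqref{lambda}. In the first case the centre of $v_j$ dominates $X_{j-1}$, so it is either all of $X_j$ or a divisor. As $V_j$ has no fixed component, both sides of \eqref{step} vanish.

Next we bound the sum of the $\alpha_j(F)$. The differences $A(v_j)-A(v_{j-1})$ are non-negative, so
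\begin{equation}\label{sum2}
\sum_j\alpha_j(F)\ \le\ A(v_F)\ =\ a_F+1\ \le\ 2a_F.
\end{equation}
Suppose that all the $W_j$ are curves, and let $p\ge0$ be the first index for which $v_p$ is non-trivial. Then $\alpha_j(F)=0$ for $1\le j\le p$, and we get the better bound
\begin{equation}\label{sum1}
\sum_j\alpha_j(F)\ =\ A(v_F)-A(v_p)\ \le\ a_F.
\end{equation}

\medskip
\noindent\emph{Step 2: summing over the contracted divisors.}
Put $\alpha_i=\sum_F\alpha_i(F)\deg F$, and fix $1\le j\le k$. Adding the inequalities \eqref{step} for the indices $j,\dots,k$ gives
\[ v_F(V)\ \le\ v_F(V_{j-1})+\sum_{i\ge j}\tau_i\,\alpha_i(F). \]
Multiply by $\deg F$ and sum over $F$. Using \eqref{exact} on the left and \eqref{lower} on the right, we obtain
\[ (L\cdot C)-d\ \le\ (M_{j-1}\cdot C)+\sum_{i\ge j}\tau_i\,\alpha_i. \]
On the other hand,
\[ (L\cdot C)-(M_{j-1}\cdot C)\ =\ \sum_{i\ge j}t_i\,(\Theta_i\cdot C)\ =\ \sum_{i\ge j}\tau_i\lambda_i\,(\Theta_i\cdot C). \]
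So if we set $x_i=\lambda_i(\Theta_i\cdot C)-\alpha_i$, then
\begin{equation}\label{tails}
\sum_{i\ge j}\tau_i\,x_i\ \le\ d\qquad\text{for every } 1\le j\le k.
\end{equation}

\medskip
\noindent\emph{Step 3: eliminating the degrees.}
Put $c_1=1/\tau_1$, and $c_j=1/\tau_j-1/\tau_{j-1}$ for $j\ge2$. These numbers are non-negative by \eqref{order}, and $c_1+\dots+c_i=1/\tau_i$. Combining the inequalities \eqref{tails} with these weights, we find
\[ \sum_{i=1}^k x_i\ =\ \sum_{j=1}^k c_j\sum_{i\ge j}\tau_i\,x_i\ \le\ \frac{d}{\tau_k}\ \le\ d. \]
In other words,
\[ \sum_i\lambda_i\,(\Theta_i\cdot C)\ \le\ d+\sum_i\alpha_i. \]
Finally, $\sum\alpha_i\le2\deg R$ by \eqref{sum2}. When the $W_i$ are curves, $\sum\alpha_i\le\deg R$ by \eqref{sum1}. This proves the theorem. \qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{A}]
Let $X=Z\times E_1\times\dots\times E_g$, where $Z$ may be a point. Then $X$ is not uniruled, and the hypothesis on Albanese varieties holds. Suppose that $X$ has a normal model of degree $d$. Theorem \ref{plane} with $e=3$, Theorem \ref{main} and \eqref{degR2} give
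\[ g\cdot\frac{d^2}{9}\ \le\ \sum_{i=1}^g\deg\,(C\lra E_i)\ \le\ d+d(d-n-2)\ <\ d^2. \]
Hence $g\le8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
In both cases, a normal model of degree $d$ would satisfy
\begin{equation}\label{two}
\sum_{i=1}^k\lambda_i\,(\Theta_i\cdot C)\ <\ 2d^2
\end{equation}
by Theorem \ref{main} and \eqref{degR2}.

For (i), write $\OO_W(1)\equiv m\Theta$. An effective divisor $G\equiv t\Theta$ has degree $(t/m)\deg W$ in $\PP^N$, and this bounds its multiplicity at every point. An effective $\QQ$-divisor of multiplicity $\le1$ everywhere on a smooth variety is log canonical. So \eqref{lambda} holds with $\lambda=m/\deg W$, which is at most $1$ because $\deg W=m^{\dim W}(\Theta^{\dim W})$. By Lemma \ref{crude} we have $(\Theta_i\cdot C)>d^2/(2mb^2)$. Each term in \eqref{two} therefore exceeds $d^2/(2b^2\deg W)$, and so $k<4b^2\deg W$.

For (ii), the factors are simple and pairwise non-isogenous, so the hypothesis on Albanese varieties holds. The generator $\Theta_i$ is the principal polarization. Ein and Lazarsfeld \cite[Proposition 3.5]{EL} prove that $(W_i,\frac1tG)$ is log canonical for every $G\in|t\Theta_i|$. After translation this covers every effective $G\equiv t\Theta_i$, so we may take $\lambda_i=1$. The bundle $4\Theta_i$ embeds $W_i$ as an intersection of quadrics \cite[\S7.4]{BL}, and Lemma \ref{crude} gives $(\Theta_i\cdot C)>d^2/32$. Thus \eqref{two} forces $k<64$.
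\end{proof}

\begin{remark}
Theorem \ref{plane} enters Theorem \ref{A} only through the constant: using Lemma \ref{crude} for the quartic model of $E_i$ gives the same statement with $32$ in place of $9$. We have no reason to think that $9$ is optimal. The non-isogeny hypothesis is used to write $L$ as an exterior product, and our argument does not apply to powers of a single elliptic curve.
\end{remark}

\begin{remark}
The obstruction is special to hypersurfaces. Any elliptic curve $E_i$ is an intersection of two quadrics
\[ y_i^2=q_i(x_0,x_i),\qquad z_i^2=q_i'(x_0,x_i), \]
where $q_iq_i'$ is square-free and prime to $x_0$. Taken together, these $2g$ equations define a complete intersection in $\PP^{3g}$ birational to $E_1\times\dots\times E_g$. It is a cover of $\PP^g$ branched along $4g$ distinct hyperplanes, and it is smooth away from their pairwise intersections. Hence it is normal.
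\end{remark}

\section{Surfaces}\label{S3}

We close with the two parts of Proposition \ref{C}.

\begin{proof}[Proof of Proposition \ref{C}\,\textup{(i)}]
Let $e=\deg B$, and suppose that $E\times B$ has a normal model of degree $d$. Denote by $\delta_E$ and $\delta_B$ the degrees of the two projections of $C$. Since $(K_X\cdot C)=e(e-3)\,\delta_B$, Theorem \ref{main} and \eqref{degR} give
\[ \delta_E+(e^2-3e+1)\,\delta_B\ \le\ d(d-3)\ <\ d^2. \]
Theorem \ref{plane} then yields
\[ \frac19+1-\frac3e+\frac1{e^2}\ <\ 1, \]
which fails for $e\ge27$.
\end{proof}

By contrast, $\PP^1\times B$ always has a normal model, namely the cone over $B$. Part (ii) comes from the fact that a normal model singles out a bounded number of points on the surface.

\begin{lemma}\label{points}
Let $\Gamma_1,\Gamma_2$ be curves of genus one over a field $K\subseteq\CC$ that are not isogenous over $\CC$. If $X=\Gamma_1\times\Gamma_2$ is birational over $K$ to a normal surface in $\PP^3_K$, then $X$ has a closed point of degree $\le40$.
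\end{lemma}

\begin{proof}
Let $m_1,m_2,\dots$ be the multiplicities of $V$ at its complex base points, including infinitely near ones. On the surface obtained by blowing these up, a general member of the moving part is a smooth plane curve of degree $d$ with self-intersection $d$. Consequently
\[ \sum m_i^2\ =\ (L^2)-d,\qquad \sum m_i\ =\ d(d-4). \]
Since $L$ is an exterior product, $(L^2)=2\delta_1\delta_2$, where $\delta_i=\deg(C\lra\Gamma_i)$. So $(L^2)\ge2d^4/81$ by Theorem \ref{plane}. If $d=4$ there are no base points, and then $(L^2)=4$, contradicting this bound. Hence $d\ge5$.

The largest multiplicity $m$ is attained at a point of $X$ itself, and $m\sum m_i\ge\sum m_i^2$. The number of points of $X$ with multiplicity $m$ is therefore at most
\[ \frac{\sum m_i}{m}\ \le\ \frac{\big(\sum m_i\big)^2}{\sum m_i^2}\ \le\ \frac{81\,d^2(d-4)^2}{2d^4-81d}\ \le\ \frac{81}{2}. \]
These points form a non-empty finite set defined over $K$, and the lemma follows.
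\end{proof}

\begin{proof}[Proof of Proposition \ref{C}\,\textup{(ii)}]
By \cite{Clark} there is a curve $\Gamma_1$ of genus one over $\QQ$ of index $41$. Choose an elliptic curve $\Gamma_2$ over $\QQ$ that is not isogenous to $\Gamma_1$ over $\CC$. Every closed point of $\Gamma_1\times\Gamma_2$ has degree divisible by $41$, so by Lemma \ref{points} this surface has no normal model over $\QQ$.
\end{proof}

\end{document}
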